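\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\scd}{sc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\hT}{\widehat{T}}

\begin{document}

\title{Dynamic Data Structure for Graphs of Bounded Shrub-Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Kupec and T\r{u}ma showed that an MSO property of a graph of bounded tree-depth can be maintained in constant time per update.
We extend their theorem to all classes of bounded shrub-depth, which may be dense.
For a graph of SC-depth at most $D$, our data structure keeps a decomposition of minimum depth and the truth value of a CMSO$_1$ sentence, in worst-case time $2^{O(D^2)}$ per update.
The sentence affects only the initialization and the memory.

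No other hereditary class admits such a result.
On every hereditary class of unbounded shrub-depth, some MSO$_1$ sentence requires time $\Omega(\log n/\log\log n)$ per operation, and this bound is tight for threshold graphs.
\end{abstract}

The tree-depth $\td(G)$ of a graph $G$ is the least number of levels of a rooted forest on $V(G)$ in which any two adjacent vertices of $G$ lie on a common path to a root.
It is a basic parameter in the theory of sparse graphs~\cite{sparsity}.
Its counterpart for dense graphs is shrub-depth, introduced by Ganian et al.~\cite{shrub}.
Every class of bounded tree-depth has bounded shrub-depth, and so do the complements of its graphs, disjoint unions of cliques, and all classes MSO-interpretable in trees of bounded depth.

Shrub-depth is defined only for classes, so we work with an equivalent parameter of single graphs.
Let $G\oplus X$ be obtained from $G$ by complementing the subgraph induced by $X$.
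The \emph{SC-depth} $\scd(G)$ is zero if $G$ has one vertex.
Otherwise it is the least $k$ such that, for some $X$, all components of $G\oplus X$ have SC-depth less than $k$.
A class has bounded shrub-depth if and only if it has bounded SC-depth~\cite{shrub}.

We consider graphs that change by insertions and deletions of edges.
Dvo\v{r}\'ak, Kupec and T\r{u}ma~\cite{dkt} maintain a tree-depth decomposition of a graph with $\td(G)\le D$, together with the truth value of an MSO$_2$ sentence $\varphi$.
Their update time is independent of the size of $G$; for insertions it is a tower of exponentials depending on $D$ and $\varphi$.
Chen et al.~\cite{chen} reduced the time for maintaining the decomposition itself to $2^{O(D^2)}$.
For wider classes, the known bounds grow with the number $n$ of vertices.
Korhonen~\cite{korhonen} achieves amortized time $O(\log n)$ for bounded tree-width, and Korhonen and Soko\l{}owski~\cite{ks} achieve amortized time $2^{O(\sqrt{\log n\log\log n})}$ for bounded rank-width.
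To our knowledge, the latter is also the best published bound for bounded shrub-depth.

We show that constant time suffices for bounded shrub-depth.

\begin{theorem}\label{thm-main}
Let $\varphi$ be a CMSO$_1$ sentence and $D\ge1$.
There is a deterministic data structure that represents a graph $G$ with $\scd(G)\le D$ by a decomposition of depth $\scd(G)$ and supports the following operations:
\begin{itemize}
\item insert or delete an edge; if the SC-depth would exceed $D$, report this and leave $G$ unchanged,
\item add or remove an isolated vertex,
\item query whether $G$ satisfies $\varphi$.
\end{itemize}
Every update takes time $2^{O(D^2)}$ in the worst case, independently of $\varphi$ and of the size of $G$.
A query takes constant time.
For a computable function $f$, the initialization takes time $f(D,\varphi)+2^{O(D^2)}(|V(G)|+|E(G)|)$ and the structure uses $f(D,\varphi)|V(G)|$ words of memory.
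\end{theorem}

In particular, MSO$_2$ properties of graphs of tree-depth at most $D$ can be maintained in time $2^{O(D^2)}$ per update (Corollary~\ref{cor-td}).
Our second result says that Theorem~\ref{thm-main} covers every hereditary class on which constant time is possible.

\begin{theorem}\label{thm-dich}
Let $\mathcal C$ be a class of graphs closed under induced subgraphs.
Consider maintaining the truth value of a fixed sentence under insertions and deletions of edges, where the graph has at most $n$ vertices and is promised to stay in $\mathcal C$.
\begin{enumerate}
\item[(a)] If $\mathcal C$ has bounded shrub-depth, then constant worst-case time per operation suffices for every CMSO$_1$ sentence.
\item[(b)] Otherwise, some MSO$_1$ sentence requires amortized time $\Omega(\log n/\log\log n)$ per operation, in the cell-probe model with cells of $O(\log n)$ bits and unlimited preprocessing.
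\item[(c)] For threshold graphs, which fall under (b), time $O(\log n/\log\log n)$ per operation suffices for every CMSO$_1$ sentence.
\end{enumerate}
\end{theorem}

Like the structure of~\cite{dkt}, and unlike that of~\cite{chen}, ours relies on large precomputed tables.
They are the reason why $\varphi$ does not enter the update time.
We do not estimate $f$, and we do not know whether $2^{O(D^2)}$ is the best possible dependence on $D$.

We take two ideas from earlier work.
The first, from~\cite{dkt}, is to gather similar subtrees in \emph{drawers} that can be moved by changing one pointer.
The second, from~\cite{chen}, is to keep every subtree connected and optimal, so that an update can reuse it.
In sparse graphs, the place of a subtree is fixed by its few neighbors.
In dense graphs, a subtree may have many neighbors and several admissible places, and moving it changes the description of all its vertices.
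We replace neighborhoods by vector spaces over $\F$.
A rank argument shows that two decompositions of almost the same graph share nearly all their subtrees, and an additional invariant ensures that two large drawers never have to be merged.
It follows that a small local repair always exists.
The repair is definable in MSO, and this is how the data structure finds it.

Section~\ref{sec-prelim} introduces the decompositions, Section~\ref{sec-ds} describes the data structure, and Section~\ref{sec-lower} proves Theorem~\ref{thm-dich}.

\section{Preliminaries}\label{sec-prelim}

All trees are rooted, and every node is its own ancestor.
The \emph{limb} of a node $t$ is the subtree formed by $t$ and its descendants.
The \emph{depth} of a tree is the largest number of edges on a path from the root to a leaf, and the \emph{height} $h(t)$ is the depth of the limb of $t$.
Vectors and matrices are over $\F$, and sets are identified with their characteristic vectors.
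For $y\ne z$ we put $G(y,z)=1$ if $yz$ is an edge of $G$, and $G(y,z)=0$ otherwise, also when $z\notin V(G)$.
Vectors indexed by vertices are extended by zeros when needed.

A \emph{decomposition} of $G$ is a tree $T$ with leaf set $V(G)$, with a set $X_s\subseteq V_s$ for each inner node $s$, such that
$$G(y,z)=\sum_s X_s(y)X_s(z)\qquad\text{for all }y\ne z.$$
Here $V_s$ is the set of leaves in the limb of $s$.
The least depth of a decomposition is $\scd(G)$, and it does not increase under taking induced subgraphs.
The limb of $t$ is a decomposition of some graph on $V_t$, which we denote by $G_t$.
We call $T$ \emph{connected} if $G_t$ is connected for every node $t$ except possibly the root.
We call it \emph{optimal} if it is connected and $h(t)=\scd(G_t)$ for every $t$.

For a vector $\gamma$ indexed by the inner nodes, let $\rho(\gamma)=\sum_s\gamma_sX_s$.
Let $y\in V_t$.
The \emph{label} $x_t(y)$ is the vector whose coordinate $s$ equals $X_s(y)$ if $s$ is a proper ancestor of $t$, and zero otherwise.
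The \emph{row} of $y$ at $t$ is $\rho_t(y)=\rho(x_t(y))$.
Let $W_t$ be the span of the labels $x_t(y)$, $y\in V_t$.
The definitions give
\begin{align}
G(y,z)&=G_t(y,z)+\rho_t(y)(z)&&\text{for }y\in V_t\text{ and }z\ne y,\label{eq-edge}\\
\rho(\gamma)(z)&=\gamma\cdot x_t(z)&&\text{for }z\in V_t\text{ and }\gamma\text{ zero on the limb of }t.\label{eq-dot}
\end{align}
Thus the edges incident with $V_t$ are determined by $G_t$, by the rows at $t$ restricted to the outside of $V_t$, and by the scalar products of the labels at $t$.

The children of a node are partitioned into \emph{drawers}: two children $a,b$ are in the same drawer if $h(a)=h(b)$ and $W_a=W_b$.
In a decomposition of depth at most $d$, each node has at most $d2^{d^2}$ drawers.
Two nodes $a,b$ anywhere in the tree are \emph{equivalent} if $h(a)=h(b)$ and $\rho(W_a)=\rho(W_b)$.
Two drawers are equivalent if their members are.
A decomposition is \emph{reduced} if $\rho$ is injective on every $W_t$.

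\begin{lemma}\label{lem-exist}
Every graph has an optimal reduced decomposition.
\end{lemma}
\begin{proof}
If $G$ has more than one vertex, put at the root a smallest set $X$ such that all components of $G\oplus X$ have SC-depth less than $\scd(G)$, and decompose these components recursively.
The result is optimal.
Suppose that $0\ne\gamma\in W_t$ and $\rho(\gamma)=0$.
Let $s$ be the highest node with $\gamma_s=1$.
Some $y\in V_t$ belongs to $X_s$.
Switch the membership of $y$ in $X_{s'}$ for every $s'$ with $\gamma_{s'}=1$.
This changes $G_s(y,z)$ by $\rho(\gamma)(z)=0$.
Hence we get a decomposition of $G_s$ of the same depth with a smaller set at its root, a contradiction.
\end{proof}

The logic MSO$_1$ quantifies over vertices and sets of vertices, and MSO$_2$ also over edges and sets of edges.
The logics CMSO$_1$ and CMSO$_2$ add the predicates $|X|\equiv r\pmod m$.
Fix a finite alphabet, and bounds on the quantifier rank and on the moduli.
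The \emph{type} of a tree with a letter at each node is the set of CMSO sentences within these bounds that it satisfies.
We need the following standard consequence of the Feferman--Vaught composition theorem~\cite{makowsky}; compare~\cite{gh}.

\begin{lemma}\label{lem-types}
There are finitely many types, and there are numbers $\theta,\lambda\ge1$ with the following property.
Let $n_\tau$ be the number of children of the root whose limb has type $\tau$.
Then the type of the tree is determined by the letter of the root and the values $\min(n_\tau,\theta)$ and $n_\tau\bmod\lambda$ for all $\tau$.
The types, the two numbers and this dependence are computable.
\end{lemma}

Our model is the word RAM in which a word can hold any address in use.
An array can be allocated and treated as filled with zeros in constant time, by lazy initialization~\cite[Exercise 2.12]{ahu}.
We assume that the represented graph has at least two vertices.

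\section{Data structure}\label{sec-ds}

Fix $d\ge1$.
All decompositions in this section have depth at most $d$.
Put
$$q=(d+1)2^{d+1}+1,$$
and call a drawer \emph{large} if it has more than $q$ members.
A decomposition is \emph{normal} if it is optimal and reduced and no two distinct large drawers are equivalent.
The data structure stores a normal decomposition $T$.

The sets $X_s$ are stored implicitly.
A \emph{representation} $\hT$ of $T$ is obtained by adding one node for each drawer, between the members of the drawer and their parent.
Every node $t$ of $\hT$ other than the root carries a $d\times d$ matrix $M_t$.
For a leaf $y$, define vectors along the path from $y$ to the root by
$$\pi_y(y)=(1,0,\dots,0),\qquad \pi_{t'}(y)=M_t\,\pi_t(y)\quad\text{if $t'$ is the parent of $t$ in $\hT$}.$$
We require that $X_s(y)$ is the first coordinate of $\pi_s(y)$, for every inner node $s$ of $T$ and every $y\in V_s$.
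If $t$ lies in a drawer $B$, then $x_t(y)$ is therefore a linear function of $\pi_t(y)$.
It is also a linear function of $\pi_B(y)$, the same one for all members of $B$.

The \emph{letter} of a node of $\hT$ consists of its matrix and its kind (vertex, inner node or drawer).
An \emph{edit of size $k$} affects at most $k$ nodes, each of which is added, is deleted, or gets a new parent or letter.
Our first goal is to show that every update can be realized by an edit of size $2^{O(d^2)}$.

\subsection{Comparing two decompositions}

Graphs $G$ and $G'$ \emph{agree outside} a set $Y$ if $V(G)\setminus Y=V(G')\setminus Y$ and every vertex of this set has the same neighbors in both graphs.
Let $T$ and $T'$ be their decompositions; primes refer to $T'$.
Non-root nodes $t$ of $T$ and $t'$ of $T'$ are \emph{partners} if $V_t=V'_{t'}$, this set is disjoint from $Y$, and $\rho_t(y)=\rho'_{t'}(y)$ for all $y\in V_t$.
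In that case $G_t=G'_{t'}$ by~\eqref{eq-edge}.

\begin{lemma}\label{lem-partner}
Suppose that $|Y|\le2$ and that $T'$ is connected.
Let $p$ be a node of $T$ such that $G_a$ is connected for every child $a$ of $p$.
Then fewer than $q$ children of $p$ have no partner.
\end{lemma}
\begin{proof}
Ignore the at most two children $a$ for which $V_a$ meets $Y$.
Say that a remaining child $a$ \emph{lies in} a node $s$ of $T'$ if $V_a\subseteq V'_s$.
For $y\in V_a\cap V'_s$, let $\beta_s(y)=\rho_a(y)+\rho'_s(y)$.
Applying~\eqref{eq-edge} to both decompositions, we get
\begin{equation}\label{eq-beta}
\beta_s(y)(z)=G_a(y,z)+G'_s(y,z)\qquad\text{for }z\ne y.
\end{equation}
Let $E_s$ be the span of the vectors $\beta_s(y)$, where $y\in V_a$ and $a$ lies in $s$.
By~\eqref{eq-beta}, the vectors in $E_s$ are supported in $V'_s$.
If $s$ is the root, then $E_s$ lies in the span of the sets at the ancestors of $p$, so $\dim E_s\le d$.

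For a child $c$ of $s$ we have $\beta_c(y)=\beta_s(y)+X'_s(y)X'_s$.
Thus all the spaces $E_c$ are contained in $E_s^+=E_s+\langle X'_s\rangle$.
Their supports are disjoint, and so
\begin{equation}\label{eq-dim}
\sum_{c\text{ child of }s}\dim E_c\le\dim E_s+1.
\end{equation}

We claim that $s$ is the lowest node in which $a$ lies for at most $\dim E_s+1$ children $a$.
This is clear if $s$ is a leaf.
Otherwise, order the children of $s$ linearly, and let $c(y)$ be the one above the vertex $y$.
For each such $a$, the connected graph $G_a$ has an edge $y_az_a$ with $c(y_a)<c(z_a)$.
Consider the vector $\beta_{c(y_a)}(y_a)\in E_s^+$.
By~\eqref{eq-beta}, it equals $1$ at $z_a$, and it equals $0$ at $z_b$ whenever $b\ne a$ and $c(y_a)\le c(y_b)$.
These vectors thus form a triangular system and are independent, which proves the claim.

Suppose that $a$ lies in a non-root node $s$ with $E_s=0$.
By~\eqref{eq-beta}, no edge of $G'_s$ leaves $V_a$.
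Since $G'_s$ is connected, $V_a=V'_s$, and $a$ and $s$ are partners.
Hence a child without a partner lies only in \emph{active} nodes, meaning those all of whose non-root ancestors $s$ have $E_s\ne0$.

Let $e_j$ be the sum of $\dim E_s+1$ over the active nodes $s$ at distance $j$ from the root.
Then $e_0\le d+1$.
An active non-root node $c$ has $\dim E_c+1\le2\dim E_c$, so~\eqref{eq-dim} gives $e_{j+1}\le2e_j$.
By the claim, the number of children without a partner is at most
$$2+e_0+\dots+e_d\le2+(d+1)(2^{d+1}-1)<q.\qedhere$$
\end{proof}

\subsection{Moving a limb}

Let $T-a$ be the decomposition of $G-V_a$ obtained by deleting the limb of $a$.

\begin{lemma}\label{lem-limb}
Let $a$ be a node of $T$ whose drawer has at least two members.
\begin{enumerate}
\item[(i)] If $T$ is optimal and the drawer of $a$ is large, then $T-a$ is optimal.
\item[(ii)] If $T-a$ and the limb of $a$ are optimal and $G_a$ is connected, then $T$ is optimal.
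\end{enumerate}
\end{lemma}
\begin{proof}
The heights in $T$ and $T-a$ agree, and only the proper ancestors $s$ of $a$ need to be checked.
Fix $s$ and put $H=G_s-V_a$.
We take labels and rows in the limb of $s$, regarded as a decomposition of $G_s$.
The members of the drawer of $a$ still have equal spaces $W$.

(i) Apply Lemma~\ref{lem-partner} with $Y=\emptyset$ to the limb of $s$ in $T-a$ and to any connected decomposition $T'$ of $H$.
Some member $b\ne a$ of the drawer has a partner $b'$ in $T'$.

First let $T'$ be optimal.
Choose vertices $w_i\in V_b$ whose labels form a basis of $W_b=W_a$, and define a linear map by $\psi(x_b(w_i))=x'_{b'}(w_i)$.
As $b$ and $b'$ are partners, $\rho'(\psi\alpha)$ agrees with $\rho(\alpha)$ on $V(H)$ for all $\alpha\in W_a$.
By~\eqref{eq-dot}, $\psi$ also preserves scalar products.
Attach the limb of $a$ to the parent of $b'$, and give each $y\in V_a$ the label $\psi(x_a(y))$.
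This yields a decomposition of $G_s$.
Its depth is that of $T'$, because $h(a)=h(b)=\scd(G_b)=h(b')$.
Thus $\scd(H)=\scd(G_s)=h(s)$.

Now suppose that $s$ is not the root and $H$ is disconnected.
Let $T'$ have the empty set at its root and optimal decompositions of the components of $H$ below it.
Its depth is at most $h(s)+1\le d$.
Since $b$ has a partner, $V_b$ lies in one component of $H$.
By~\eqref{eq-edge}, the vectors of $\rho(W_b)=\rho(W_a)$ vanish on the other components.
These components therefore have no neighbors in $V_a$, contradicting the connectivity of $G_s$.

(ii) We have $h(s)\ge\scd(G_s)\ge\scd(H)=h(s)$.
Suppose that $s$ is not the root and $G_s$ is disconnected.
As $H$ is connected, $G_s$ has a component $Z\subseteq V_a$.
Let $b\ne a$ be in the drawer of $a$, and let $y\in Z$.
The row $\rho_a(y)$ vanishes outside $V_a$, and in particular on $V_b$.
By~\eqref{eq-dot}, $x_a(y)$ is orthogonal to $W_b=W_a$, so the row vanishes on $V_a$ too.
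Hence $y$ has the same neighbors in $G_s$ and in $G_a$, and it follows that $Z=V_a$.
Thus $\rho(W_b)=\rho(W_a)=0$.
Then $G_b$ is a component of $H$, so $G_b=H$ and $h(b)=h(s)$, which is absurd.
\end{proof}

Let $T$ be optimal and reduced, and let $B,B'$ be distinct equivalent large drawers with spaces $W,W'$.
There is a unique linear bijection $\psi\colon W\to W'$ with $\rho\psi=\rho$.
To \emph{move} $a\in B$ to $B'$, we attach the limb of $a$ to the parent of the members of $B'$ and give each $y\in V_a$ the label $\psi(x_a(y))$.
The members of $B$ and $B'$ have equal heights, so their limbs are disjoint and the operation is well defined.
Denote the result by $T^+$.

\begin{lemma}\label{lem-move}
The move has the following properties.
\begin{enumerate}
\item[(i)] $T^+$ is an optimal reduced decomposition of $G$. It has the same drawers as $T$, except that $a$ passes from $B$ to $B'$.
\item[(ii)] There are linear bijections $\Psi_t\colon W_t\to W_t^+$ such that, for all nodes $t,t'$ and all $\alpha\in W_t$, $\beta\in W_{t'}$,
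$$\rho(\alpha)=\rho(\beta)\iff\rho^+(\Psi_t\alpha)=\rho^+(\Psi_{t'}\beta).$$
In particular, the equivalence of nodes does not change.
If $t$ is a proper ancestor of $a$ in neither tree, then $\Psi_tx_t(y)=x_t^+(y)$ for all $y\in V_t$.
\item[(iii)] In any representation, the move is realized by an edit of size one.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\beta\in W$, the vector $\beta+\psi\beta$ lies in $\ker\rho$ and is zero on the limbs of all members of $B$ and $B'$.
By~\eqref{eq-dot}, it is orthogonal to $W$ and to $W'$.
Hence $\psi\alpha\cdot\psi\beta=\psi\alpha\cdot\beta=\alpha\cdot\beta$ for $\alpha,\beta\in W$.
As $\psi$ also preserves rows, $T^+$ is a decomposition of $G$.
It is optimal by the two parts of Lemma~\ref{lem-limb}.

If $t$ is outside the limb of $a$, then $W_t^+=W_t$, since other members of $B$ and $B'$ stay in place; let $\Psi_t$ be the identity.
If $t$ is in the limb of $a$, let $\Psi_t$ apply $\psi$ to the coordinates outside this limb and keep the others.
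No height changes, so the drawers are as claimed.

Put $\gamma=\alpha+\beta$ and write $\gamma=\gamma^{\rm in}+\gamma^{\rm out}$, where $\gamma^{\rm in}$ is the part on the limb of $a$.
The support of $\gamma$ lies on two paths to the root.
These paths miss the limb of some member $b\ne a$ of the drawer of $a$.
If $\rho(\gamma^{\rm out})$ vanishes outside $V_a$, then $\gamma^{\rm out}$ is orthogonal to $W_b=W_a$ by~\eqref{eq-dot}, and so $\rho(\gamma^{\rm out})=0$.
Since $\rho(\gamma^{\rm in})$ is supported in $V_a$, we conclude that
$$\rho(\gamma)=0\iff\rho(\gamma^{\rm in})=0\text{ and }\rho(\gamma^{\rm out})\text{ vanishes outside }V_a.$$
The same holds in $T^+$, where the drawer of $a$ is also large.
Replacing $\gamma$ by $\Psi_t\alpha+\Psi_{t'}\beta$ keeps $\gamma^{\rm in}$ and changes $\gamma^{\rm out}$ by an element of $\ker\rho$.
The move changes neither the sets in the limb of $a$ nor the memberships of vertices outside $V_a$.
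So the right-hand side is unaffected, which proves (ii).
Taking $\beta=0$ shows that $T^+$ is reduced.

For (iii), let $\Lambda$ be the linear map that turns the vectors $\pi_{B'}(y)$ into labels.
Its image contains $W'$, and $\psi(x_a(y))\in W'$ is a linear function of $\pi_a(y)$.
We can thus choose $M_a$ so that $\Lambda M_a\pi_a(y)=\psi(x_a(y))$ for all $y\in V_a$, and make $B'$ the parent of $a$.
\end{proof}

\subsection{Edge insertion and deletion}

\begin{lemma}\label{lem-edit}
Let $G$ and $G'$ have SC-depth at most $d$ and differ in one edge or in one isolated vertex.
Every representation of a normal decomposition of $G$ can be turned into a representation of a normal decomposition of $G'$ by an edit of size $2^{O(d^2)}$.
\end{lemma}
\begin{proof}
Let $T$ be the given decomposition, and let $T'$ be an optimal reduced decomposition of $G'$.
The graphs agree outside the set $Y$ consisting of the ends of the edge, or of the isolated vertex.

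\emph{Step 1: reusing limbs.}
Call a node of $T$ \emph{obsolete}, and a node of $T'$ \emph{new}, if none of its ancestors has a partner.
By Lemma~\ref{lem-partner}, applied in both directions, there are at most $1+q+\dots+q^d=2^{O(d^2)}$ nodes of each kind.
In either tree, a \emph{top} node is one that has a partner while its proper ancestors do not.

By optimality, partners have equal heights.
Two nodes of one tree with a common leaf below them are comparable, and their heights tell which is the ancestor.
Hence partners are unique, and top nodes are partners of top nodes.
Replace the limb of each top node of $T'$ by the limb of its partner in $T$.
We obtain an optimal decomposition $T''$ of $G'$.
Call the nodes of the copied limbs \emph{old}.
Every row at an old node is the same in $T$ and $T''$.

Let $a$ be a top node.
As $T$ and $T'$ are reduced and have the same rows at $a$, the assignment $x_a(y)\mapsto x''_a(y)$ extends to a linear bijection $W_a\to W''_a$.
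For any $t$ in the limb of $a$, applying this bijection to the coordinates above $a$ gives a linear bijection $W_t\to W''_t$ that preserves rows.
Consequently, $T''$ is reduced, and old nodes are equivalent in $T''$ exactly when they are equivalent in $T$.
Moreover, the drawers of old parents are the same as in $T$.
We call these drawers \emph{inner}, and the drawers of new parents \emph{outer}.

\emph{Step 2: collecting equivalent nodes.}
In each equivalence class containing a large outer drawer, choose one such drawer.
Move members to it from the other large outer drawers of the class, until each of them has exactly $q$ members.
These moves only serve to define the resulting decomposition $T^*$; they are not counted in the edit.

By Lemma~\ref{lem-move}, $T^*$ is optimal and reduced, and no two of its large outer drawers are equivalent.
The limbs of top nodes are intact, and the equivalence of old nodes is still as in $T$.
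For each top node $a$, composing the bijections above gives a linear map $\Psi_a\colon W_a\to W_a^*$ with $\Psi_ax_a(y)=x^*_a(y)$.
Vectors with equal rows are sent by these maps to vectors with equal rows.

\emph{Step 3: representing $T^*$.}
A top node is \emph{settled} if its drawer is large both in $T$ and in $T^*$.
The other top nodes and the new nodes are \emph{loose}.
Obsolete and new nodes have $2^{O(d^2)}$ drawers in total, and a drawer that is not large has at most $q$ members.
Thus there are $2^{O(d^2)}$ loose nodes.

Two settled nodes share a drawer in $T$ if and only if they are equivalent, and the same is true in $T^*$.
So the settled members of a drawer $B$ of $T$ are exactly the settled members of one drawer $B^*$ of $T^*$.
If $a,b$ are two of them and $\alpha\in W_a=W_b$, then $\Psi_a\alpha$ and $\Psi_b\alpha$ lie in the same space and have equal rows.
They are equal, since $T^*$ is reduced.
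Hence the settled members of $B$ have a common map $\Psi$.

We keep the representation below every top node.
For a new inner node $s$, we arrange that $\pi_s(y)$ lists the memberships of $y$ in the sets at $s$, at the parent of $s$, and so on up to the root, padded with zeros.
For a child $c$ of $s$ and $y\in V^*_c$, this vector is just the label $x^*_c(y)$.
It is a linear function of $\pi_c(y)$, whether $c$ is a top node, a new inner node or a leaf.

For an outer drawer without settled members, create a node with the identity matrix, and give its members the matrices of these linear functions.
For an outer drawer $B^*$ with settled members, reuse the node of the corresponding drawer $B$.
The settled members keep their parent and their matrices.
We choose $M_B$ so that it maps $\pi_B(y)$ to $\Psi x_a(y)$ for all settled members $a$ and all $y\in V_a$.
The image of $M_B$ then contains the space of $B^*$.
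So each loose member $c$ of $B^*$ can be given a matrix with $M_BM_c\pi_c(y)=x^*_c(y)$.

The edit affects only obsolete nodes, loose nodes, and drawers of obsolete or new nodes.
Its size is $2^{O(d^2)}$.

\emph{Step 4: restoring normality.}
No two large inner drawers are equivalent, because $T$ is normal.
It remains to treat a large outer drawer $B$ equivalent to a large inner drawer $B'$.
If $B$ had a settled member, its drawer in $T$ would be large, equivalent to $B'$ and distinct from $B'$.
Thus all members of $B$ are loose.
Move them to $B'$ until $q$ remain, and do the same for every such pair.
By Lemma~\ref{lem-move}, the result is normal, and the size of the edit grows by at most the number of loose nodes.
\end{proof}

\subsection{Finding the edit}

We find the edit with a general structure for trees of bounded depth.
It uses types and tables in the spirit of~\cite{dkt}.

\begin{lemma}\label{lem-tree}
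Fix numbers $\ell,k$, a finite alphabet, and a finite set of CMSO formulas on trees, each with at most $k$ free variables, all ranging over nodes.
After a preprocessing that depends only on these data, a tree of depth at most $\ell$ can be maintained with the following running times, in which the hidden constants are absolute.
\begin{itemize}
\item An edit of size $m$ that keeps the depth at most $\ell$ takes time $O(m\ell)$.
\item Any function, fixed in advance, of the truth values of the given sentences is evaluated in time $O(1)$.
\item A tuple satisfying a given formula is found, if one exists, in time $O(k\ell)$.
\end{itemize}
\end{lemma}
\begin{proof}
Extend the alphabet so that nodes can carry any of $k+1$ marks, one for each variable and one to distinguish a node.
Take types of a quantifier rank that exceeds the ranks of the given formulas by $k+2$.
The \emph{state} of a node consists of its letter and of the values $\min(n_\tau,\theta+1)$ and $n_\tau\bmod\lambda$ for its children, as in Lemma~\ref{lem-types}.
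There are finitely many states, and we number them.
The state determines the type of the limb, even after one child of a known type is replaced by another.
In particular, the state of the root determines the truth values of the sentences.

Each node stores its state and, for each type $\tau$, the number $n_\tau$ and a doubly linked list of its children of type $\tau$.
When a counter or a letter changes, the new state is read from a table.
So detaching a node, attaching it or changing its letter takes time $O(\ell)$, spent along the path to the root.
To perform an edit, first detach all affected nodes, then change the letters, and then attach the nodes to their new parents.
Each intermediate forest is contained in the old or the new tree, so its depth is at most $\ell$.

We find a satisfying tuple one node at a time, marking the nodes already found.
Call a node \emph{good} if it extends the marked nodes to an initial part of a satisfying tuple.
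Walk down from the root, always keeping a good node in the limb of the current node $t$.
The states on the path from the root to $t$ determine the type of the tree with $t$ distinguished.
Together with a type $\tau$, they also determine the type of the tree with any child of $t$ of type $\tau$ distinguished.
They therefore tell whether $t$ is good and, if it is not, they give a type $\tau$ such that the limb of every child of type $\tau$ contains a good node.
We precompute these answers in a trie of all sequences of at most $\ell+1$ states.
Each step of the walk then takes constant time.
At the end we remove the marks.
\end{proof}

A representation has depth at most $2d$ and a finite alphabet.
For each fixed $\alpha\in\F^d$, the relation $\pi_t(y)=\alpha$ is thus first-order definable in it.
So are the sets $X_s$, the edge relations of the graphs $G_t$, the heights, the spaces $W_t$ (with coordinates numbered by the distance from the root), and the equality of rows.
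Connectivity is expressible in MSO, and so is $\scd(G_t)\le j$ for each $j\le d$, by the recursive definition of SC-depth.
Hence an MSO sentence says that a tree is a representation of a normal decomposition.

Let $k=2^{O(d^2)}$ be the bound from Lemma~\ref{lem-edit}.
An edit of size at most $k$ is specified by at most $2k$ existing nodes, namely the affected nodes and their new parents, together with one of finitely many \emph{patterns} saying what is done with them.
To perform an update, we mark the existing vertices that it concerns.
For each kind of update and each pattern $\sigma$, there is an MSO formula $\chi_\sigma(\bar z)$ stating that the edit given by $\sigma$ and $\bar z$ produces a representation of a normal decomposition of the updated graph.
Indeed, the edited tree is definable from the old one and $\bar z$, apart from at most $k$ added nodes, which are handled by case distinction.

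We store $\hT$ by Lemma~\ref{lem-tree}, with all the formulas $\chi_\sigma(\bar z)$ and $\exists\bar z\,\chi_\sigma(\bar z)$.
If the updated graph has SC-depth at most $d$, then Lemma~\ref{lem-edit} guarantees that one of these sentences holds.
We look up the first such pattern, find the nodes $\bar z$ and perform the edit.
This takes time $O(kd)=2^{O(d^2)}$.

\subsection{Dynamic model checking}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Use the structure above with $d=D+2$.
Since $G$ is definable in $\hT$, the sentences $\varphi$ and $\scd(G)\le D$ translate to CMSO sentences on $\hT$.
We add them to the formulas given to Lemma~\ref{lem-tree}, so both can be evaluated in constant time.
Adding or removing an isolated vertex does not increase the SC-depth.
Changing an edge $uv$ produces $G\oplus\{u,v\}$, whose SC-depth is at most $D+1$.
We can thus always perform the update, and undo it if the SC-depth now exceeds $D$.

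To initialize, compute the tables and start with two isolated vertices.
Then build $G$ vertex by vertex, inserting the edges from each vertex to the earlier ones.
A vertex $w$ with neighborhood $N$ becomes isolated after complementing $N\cup\{w\}$ and $N$, and no other adjacency changes.
Hence all intermediate graphs have SC-depth at most $D+2$.
Finally, $\hT$ has $O(d|V(G)|)$ nodes, and the memory used by each depends only on $D$ and $\varphi$.
\end{proof}

The vertices may also carry colors from a fixed finite set, to which $\varphi$ may refer.
We store the colors in the letters of the leaves.
This lets us return to the setting of~\cite{dkt}.

\begin{corollary}\label{cor-td}
Let $\varphi$ be a CMSO$_2$ sentence.
After initialization, the truth value of $\varphi$ in a graph of tree-depth at most $D$ can be maintained in worst-case time $2^{O(D^2)}$ per update, independently of $\varphi$.
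Insertions that would raise the tree-depth above $D$ are detected and refused.
\end{corollary}
\begin{proof}
Isolating a vertex costs two complementations, so $\scd(H)\le2\td(H)$ for every graph $H$, by induction.
Subdivide each edge of $G$ by a colored vertex.
This increases the tree-depth by at most one, and turns $\varphi$ and the condition $\td(G)\le D$ into CMSO$_1$ sentences.
Apply Theorem~\ref{thm-main} to the subdivided graph with the bound $2D+4$, which leaves room to try an insertion and undo it.
Each update of $G$ needs a constant number of updates of the subdivided graph.
The vertex subdividing a given edge is found by Lemma~\ref{lem-tree}.
\end{proof}

\section{Lower bound}\label{sec-lower}

Part (a) of Theorem~\ref{thm-dich} follows from Theorem~\ref{thm-main}.
For part (b) we need two known results.

The graph $tP_t$ consists of $t$ disjoint paths on $t$ vertices, and its $j$-th \emph{layer} contains the $j$-th vertex of each path.
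A \emph{flipped $tP_t$} is obtained by choosing a symmetric function $g\colon\{1,\dots,t\}^2\to\F$ and adding $g(i,j)$ to the adjacency of any two distinct vertices in layers $i$ and $j$.
The half-graph $H_t$ has vertices $a_1,\dots,a_t,b_1,\dots,b_t$ and edges $a_ib_j$ for $i\le j$.
A \emph{flipped $H_t$} is defined in the same way, with the two sides in place of the layers.

\begin{theorem}[M\"ahlmann~{\cite[Theorem 1.1]{mahlmann}}]\label{thm-mahl}
A hereditary class has bounded shrub-depth if and only if, for some $t$, it contains no flipped $H_t$ and no flipped $tP_t$.
\end{theorem}

\begin{theorem}[Fredman and Saks~\cite{fs}]\label{thm-fs}
Maintaining bits $x_1,\dots,x_N$, initially zero, under changes of single bits and queries for $x_1+\dots+x_i\bmod 2$ requires amortized time $\Omega(\log N/\log\log N)$ per operation in the cell-probe model with cells of $O(\log N)$ bits.
\end{theorem}

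Let $\mathcal C$ be hereditary and of unbounded shrub-depth.
By Theorem~\ref{thm-mahl}, it contains a flipped $tP_t$ for every $t$, or a flipped $H_t$ for every $t$, with the same flips for all $t$.
In each case we encode the bits by a graph in $\mathcal C$ with $O(N)$ vertices.
Every operation on the bits will be simulated by a constant number of edge updates within $\mathcal C$ and at most one query to a sentence independent of $N$.
The initial graph is fixed, so its preprocessing is free in the cell-probe model.
Part (b) then follows from Theorem~\ref{thm-fs}.

\subsection{Flipped paths}

We combine the crossing paths used in lower bounds for dynamic connectivity~\cite{hf,msvt} with a decoding of flips by near-twins, similar to the interpretation of paths in~\cite{mahlmann}.

Let $N\ge6$ and $t=2N+3$, and let $g$ define a flipped $tP_t$ in $\mathcal C$.
We build a graph $P$ whose vertices are assigned to layers.
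It contains ten fixed paths running through all layers.
In addition, it has vertices $u_1,\dots,u_t$ and $v_2,\dots,v_t$, where the index gives the layer.
These are joined by the edges $u_ju_{j+1}$ and $v_jv_{j+1}$, with one exception: if $x_i=1$, then layers $2i$ and $2i+1$ are joined by $u_{2i}v_{2i+1}$ and $v_{2i}u_{2i+1}$ instead.
To change a bit, we delete two edges and insert two.

Let $G$ be obtained from $P$ by flipping according to $g$.
At all times, $P$ consists of at most $14\le t$ paths, each running through consecutive layers.
Thus $G$ is an induced subgraph of the flipped $tP_t$ and belongs to $\mathcal C$.
Changing one edge of $P$ changes one edge of $G$.

The graph $P$ is first-order definable in $G$, independently of $g$.
Write $y\approx z$ if at most four other vertices are adjacent in $G$ to exactly one of $y,z$.
Let $y$ and $z$ lie in layers $i$ and $j$.
Every layer has at least eleven vertices and $P$ has maximum degree two, so $y\approx z$ if and only if $g(i,\cdot)=g(j,\cdot)$.
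It follows that $g(i,j)=1$ if and only if $y$ has at least three neighbors in the $\approx$-class of $z$.
This determines $P(y,z)$.

To answer query $i$, temporarily delete the edge of $P$ from $u_{2i+2}$ to the next layer.
If $x_1+\dots+x_i$ is even, this cuts the path starting at $u_1$, and $P$ has $11$ components of odd order.
Otherwise it cuts the path starting at $v_2$, and $P$ has $13$ components of odd order.
Since the components are paths, an MSO$_1$ sentence distinguishes the two cases.

\subsection{Flipped half-graphs}

Let $\varepsilon_a$ be $1$ if the side $\{a_1,\dots,a_t\}$ of our flipped half-graphs is a clique and $0$ otherwise, and define $\varepsilon_b$ likewise.
For a word $w$ over $\{a,b\}$, let $G_w$ be the following graph on the letters of $w$.
Two letters $a$ have adjacency $\varepsilon_a$, two letters $b$ have adjacency $\varepsilon_b$, and an $a$ is adjacent to a $b$ if it precedes it.
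Then $G_w$ is an induced subgraph of the flipped $H_{|w|}$; if the two sides are flipped against each other, read the indices backwards.
So $G_w\in\mathcal C$.
Swapping two different consecutive letters changes exactly one edge.

Our word has $2N$ blocks.
Block $2i-1$ is $ababab$ if $x_i=0$ and $aabbab$ if $x_i=1$.
Block $2i$ is $ababab$, except during query $i$, when it is $aaabbb$.
Each change of a block takes at most three swaps.
We also add the prefix $a^7b$ if $\varepsilon_a=0$, and the suffix $a^7$ if $\varepsilon_a=1$.

A \emph{run} is a maximal interval of equal letters.
Two equal letters are twins in $G_w$ if and only if they are in the same run.
Every $b$ has adjacency $1+\varepsilon_a$ to the run $a^7$, so it is not a twin of any vertex of this run.
All other runs have length at most three.
Hence $a^7$ is the only class of twins with more than six vertices.
If $c$ belongs to it, then $z\ne c$ is a letter $b$ exactly when $G_w(c,z)\ne\varepsilon_a$.
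The letters are thus first-order definable, and the edges between different letters then define the runs and their linear order.
The answer to a query is the parity of the number of runs $aa$ that precede the unique run $aaa$, which is expressible in MSO$_1$.
This completes the proof of part (b).

\subsection{Threshold graphs}

It remains to prove part (c).
A graph is a \emph{threshold graph} if $\deg y\ge\deg z$ implies $N(z)\setminus\{y\}\subseteq N(y)$.
These graphs form a hereditary class, and they include the half-graphs with one side turned into a clique.
So they fall under (b).

Order the $n$ vertices of a threshold graph $G$ by non-increasing degree, and count for each vertex its later neighbors.
The nonzero counts are distinct; let $S$ be their set.
The first vertex is adjacent to all other non-isolated vertices.
Removing it together with the isolated vertices and using induction, we see that $G$ is isomorphic to the graph on $\{0,\dots,n-1\}$ in which $i<j$ are adjacent exactly when $j\in S$.
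A fixed CMSO$_1$ property of $G$ is therefore a regular property of the characteristic word of $S$.

Suppose that $G+uv$ is also a threshold graph.
Choose an order in which the degrees of both graphs are non-increasing, with $u$ and $v$ in positions $i<j$.
The nested neighborhoods force $\deg_Gu=j-2$ and $\deg_Gv=i-1$.
So $u$ has $s=j-1-i=\deg_Gu-\deg_Gv$ later neighbors in $G$.
The insertion removes $s$ from $S$, if $s>0$, and adds $s+1$; a deletion does the reverse.
If we maintain the degrees, each update thus amounts to changing at most two known letters of the word.
Membership in a fixed regular language can be maintained in time $O(\log n/\log\log n)$ per change of a letter~\cite{fms}.
This completes the proof of Theorem~\ref{thm-dich}.

\begin{thebibliography}{99}

\bibitem{ahu}
A.~V. Aho, J.~E. Hopcroft and J.~D. Ullman,
\emph{The Design and Analysis of Computer Algorithms}, Addison-Wesley, 1974.

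\bibitem{chen}
J.~Chen, W.~Czerwi\'nski, Y.~Disser, A.~E. Feldmann, D.~Hermelin, W.~Nadara, Ma.~Pilipczuk, Mi.~Pilipczuk, M.~Sorge, B.~Wr\'oblewski and A.~Zych-Pawlewicz,
\emph{Efficient fully dynamic elimination forests with applications to detecting long paths and cycles}, SODA 2021; arXiv:2006.00571.

\bibitem{dkt}
Z.~Dvo\v{r}\'ak, M.~Kupec and V.~T\r{u}ma,
\emph{Dynamic data structure for tree-depth decomposition}, arXiv:1307.2863.
Conference version: \emph{A dynamic data structure for MSO properties in graphs with bounded tree-depth}, ESA 2014.

\bibitem{fms}
G.~S. Frandsen, P.~B. Miltersen and S.~Skyum,
\emph{Dynamic word problems}, J. ACM 44 (1997), 257--271.

\bibitem{fs}
M.~L. Fredman and M.~E. Saks,
\emph{The cell probe complexity of dynamic data structures}, STOC 1989, 345--354.

\bibitem{gh}
J.~Gajarsk\'y and P.~Hlin\v{e}n\'y,
\emph{Kernelizing MSO properties of trees of fixed height, and some consequences}, Log. Methods Comput. Sci. 11(1) (2015).

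\bibitem{shrub}
R.~Ganian, P.~Hlin\v{e}n\'y, J.~Ne\v{s}et\v{r}il, J.~Obdr\v{z}\'alek and P.~Ossona de Mendez,
\emph{Shrub-depth: capturing height of dense graphs}, Log. Methods Comput. Sci. 15(1) (2019).

\bibitem{hf}
M.~R. Henzinger and M.~L. Fredman,
\emph{Lower bounds for fully dynamic connectivity problems in graphs}, Algorithmica 22 (1998), 351--362.

\bibitem{korhonen}
T.~Korhonen,
\emph{Dynamic treewidth in logarithmic time}, FOCS 2025.

\bibitem{ks}
T.~Korhonen and M.~Soko\l{}owski,
\emph{Almost-linear time parameterized algorithm for rankwidth via fully dynamic rankwidth}, STOC 2024; arXiv:2402.12364.

\bibitem{mahlmann}
N.~M\"ahlmann,
\emph{Forbidden induced subgraphs for bounded shrub-depth and the expressive power of MSO}, ICALP 2025; arXiv:2501.13903.

\bibitem{makowsky}
J.~A. Makowsky,
\emph{Algorithmic uses of the Feferman--Vaught theorem}, Ann. Pure Appl. Logic 126 (2004), 159--213.

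\bibitem{msvt}
P.~B. Miltersen, S.~Subramanian, J.~S. Vitter and R.~Tamassia,
\emph{Complexity models for incremental computation}, Theoret. Comput. Sci. 130 (1994), 203--236.

\bibitem{sparsity}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez,
\emph{Sparsity: Graphs, Structures, and Algorithms}, Springer, 2012.

\end{thebibliography}

\end{document}
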